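# Isoperimetric Exponents for Piecewise Linear Manifolds in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Hass and Lagarias showed that $\Theta(n^2)$ triangles are needed, in the worst case, to span a polygon with $n$ edges in $\mathbb R^3$. They asked for the corresponding bounds for a triangulated $k$-manifold with $n$ top-dimensional simplices in $\mathbb R^d$. For hypersurfaces this is the problem of triangulating a polyhedron, where the best lower bound known to us in any dimension was the $\Omega(n^2)$ bound of Chazelle from 1984. We show that the exponent is unbounded. If $d\ge D(D+1)/2$, there are spheres in $\mathbb R^d$ with $n$ facets that bound a solid which cannot be triangulated, or even covered by convex sets, with fewer than $\Omega(n^D)$ pieces. Thus the exponent is at least $3$ in $\mathbb R^6$, and exceeds $\sqrt{2d}-3/2$ in general. The same bound holds for binary space partitions of $n$ disjoint simplices. For disjoint axis-parallel boxes and axis-parallel cuts we determine the exponent up to a constant factor: it is $\Theta(\sqrt d)$. In codimension two we show that there is no polynomial bound for any $k\ge2$.

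## 1. Introduction

The isoperimetric inequality of Federer and Fleming [FF] says that a $k$-cycle of volume $V$ in $\mathbb R^d$ bounds a chain of volume $O(V^{(k+1)/k})$. The exponent does not depend on $d$, and it decreases to $1$ as $k$ grows.

In this paper we study the piecewise linear (PL) analogue, in which volume is replaced by the number of simplices. Let $M$ be a closed triangulated PL $k$-manifold with $n$ simplices of dimension $k$, linearly embedded in $\mathbb R^d$. A *spanning manifold* for $M$ is a compact triangulated PL $(k+1)$-manifold, linearly embedded in $\mathbb R^d$, whose boundary is a subdivision of $M$. We write $t(M)$ for the least number of $(k+1)$-simplices in a spanning manifold. Hass and Lagarias [HL] proved that the worst case of $t(M)$ is $\Theta(n^2)$ for $k=1$ and $d=3$. They posed the problem of bounding $t(M)$ for $k\ge2$.

The first case is $d=k+1$. Here the spanning manifold is the solid enclosed by $M$, and only its triangulation can be chosen. A plane polygon needs $n-2$ triangles. For a sphere in $\mathbb R^3$, Chazelle [Ch] showed that $\Omega(n^2)$ pieces may be needed, and Chazelle and Palios [CP] showed that $O(n^2)$ tetrahedra suffice. In $\mathbb R^d$ with $d\ge 3$, Paterson and Yao [PY1] cut the solid into $O(n^{d-1})$ convex pieces. We know of no earlier lower bound above $n^2$ in any dimension; see the survey [To]. Products of Chazelle's polyhedron do not give one, since the number of faces and the number of pieces multiply together.

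Our main result shows that no exponent works in all dimensions.

**Theorem 1.1.** *Let $d\ge3$, and let $D$ be the largest integer with $D(D+1)/2\le d$. There is a constant $c_d>0$ such that, for all large $n$, some triangulated PL $(d-1)$-sphere $M$ in $\mathbb R^d$ with at most $n$ facets has the following property. It bounds a PL ball that is not a union of fewer than $c_dn^D$ convex sets. In particular*
$$t(M)\ge c_d\,n^D .$$

This gives $\Omega(n^3)$ in $\mathbb R^6$ and $\Omega(n^4)$ in $\mathbb R^{10}$. For $d=3$ it gives the optimal order $n^2$.

The theorem comes from a family of disjoint obstacles. A *binary space partition* for a family of disjoint convex objects is obtained by cutting $\mathbb R^d$ by a hyperplane, and then cutting each of the two open cells recursively. The process stops when every cell either misses all the objects or lies inside one of them. Its *size* is the number of final cells.

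**Theorem 1.2.** *Let $d$ and $D$ be as in Theorem 1.1, and let $n\ge2^{D+1}$. There is a family of at most $n$ pairwise disjoint $(d-1)$-simplices in $\mathbb R^d$, and a set of $\lfloor n/2^D\rfloor^D$ points outside them, such that every segment joining two of the points crosses one of the simplices. Every binary space partition for this family has size at least $\lfloor n/2^D\rfloor^D$.*

Disjointness is what makes the problem nontrivial, since $n$ intersecting simplices can cut space into $\Omega(n^d)$ regions. Our obstacles form $D$ families that behave like the walls of a $D$-dimensional grid. Each pair of families is kept apart by one extra coordinate, in which the grid is bent into a saddle. The saddle is the one in Chazelle's example. What is new is a way to use $\binom D2$ saddles at once while still blocking every line of sight.

We define the *isoperimetric exponent* in dimension $d$ by
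$$\alpha(d):=\limsup_{n\to\infty}\ \frac{\log\max_M t(M)}{\log n},$$
where $M$ runs over the triangulated $(d-1)$-spheres in $\mathbb R^d$ with at most $n$ facets. Then $\alpha(2)=1$ and $\alpha(3)=2$. Theorem 1.1 and a standard argument, recalled at the end of §2, give
$$\sqrt{2d}-\tfrac32<\alpha(d)\le d .$$

We have not closed this gap. In §3 we close the corresponding gap, up to a constant factor, for axis-parallel objects, and there the answer is $\sqrt d$. A *box* is a product of $d$ bounded intervals, each of which may be open, closed or a single point. A binary space partition is *orthogonal* if every cut is perpendicular to a coordinate axis.

**Theorem 1.3.** *(1) Every family of $n\ge1$ pairwise disjoint boxes in $\mathbb R^d$ has an orthogonal binary space partition of size at most $(16^dn)^{2\sqrt d}$.*

*(2) Let $r=\lfloor\sqrt d\rfloor\ge2$. For all large $n$ there is a family of at most $n$ pairwise disjoint closed boxes in $\mathbb R^d$ for which every orthogonal binary space partition has size at least $c'_d\,n^{r^2/(2r-1)}$, where $c'_d>0$ depends only on $d$.*

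The exponent therefore lies between $\lfloor\sqrt d\rfloor/2$ and $2\sqrt d$. The earlier general upper bounds known to us have exponents linear in $d$, and the earlier lower bounds have exponents below $2$ [PY2], [DMS], [HSuT]. For example, Hershberger, Suri and Tóth obtain $O(n^{(d+1)/3})$ for boxes that tile a box. Both parts of the theorem use ideas from communication complexity. The first is in the spirit of an argument of Yannakakis [Ya]. The second uses a variant of the pointer function of Göös, Pitassi and Watson [GPW].

In §4 we turn to $d=k+2$, which is the direct analogue of a polygon in $\mathbb R^3$. Here the quadratic bound of [HL] has no polynomial counterpart.

**Theorem 1.4.** *For each $k\ge2$ there is an infinite sequence of values of $n$, with triangulated $k$-spheres $M_n$ in $\mathbb R^{k+2}$ having at most $n$ simplices of dimension $k$, such that $M_n$ bounds an embedded PL ball and*
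$$t(M_n)\ge 2^{\,n/(10k)-9}.$$

No restriction is placed on the topology of the spanning manifold. The theorem is a short deduction from the lower bound of Hass, Snoeyink and Thurston [HSnT] for spanning disks.

The main question left open is whether $\alpha(d)=O(\sqrt d)$, as Theorem 1.3 suggests. Our construction does not improve the quadratic lower bound in dimensions $4$ and $5$.

Earlier work on the problem of [HL] concerns large codimension, where the embedding plays no role and one is asking for an efficient null-bordism. Costantino and Thurston [CT] gave a quadratic bound for $k=3$. Manin and Weinberger [MW], building on the smooth case [CDMW], gave the bound $O(n^{1+\epsilon})$ for triangulations of bounded degree.

## 2. Lower Bound Construction

Fix $d\ge3$ and $D$ as in Theorem 1.1, so that $2\le D<d$. Name $D(D+1)/2$ of the coordinates of $\mathbb R^d$
$$x_1,\dots,x_D\qquad\text{and}\qquad w_{ij}\quad(1\le i<j\le D).$$
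Any remaining coordinates play no role. Define
$$e_{ij}:=w_{ij}-x_ix_j\qquad(1\le i<j\le D).$$

We use two properties of these functions. First, on a hyperplane $x_i=\text{const}$, the $D-1$ functions $e_{ji}$ $(j<i)$ and $e_{il}$ $(l>i)$ are affine. They can replace the corresponding $w$'s in an affine coordinate system on that hyperplane.

Second, suppose that all the $e_{ij}$ vanish at two points $\mathbf p$ and $\mathbf q$, and put $\Delta_i=x_i(\mathbf q)-x_i(\mathbf p)$. Expanding the product gives
$$e_{ij}\big((1-s)\mathbf p+s\mathbf q\big)=s(1-s)\,\Delta_i\Delta_j. \tag{2.1}$$

**Lemma 2.1.** *For each $m\ge2$ there is a set $X$ of $m^D$ points in $\mathbb R^d$, and a family of fewer than $2^Dm$ pairwise disjoint closed convex sets, called walls, with the following properties.*

*(1) Each wall is affinely isomorphic to $\mathbb R^{d-D}\times[0,\infty)^{i-1}$ for some $1\le i\le D$, and lies in a hyperplane that contains no point of $X$.*

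*(2) Every segment joining two points of $X$ meets a wall.*

**Proof:** For $a=(a_1,\dots,a_D)\in\{0,\dots,m-1\}^D$, let $\mathbf p(a)$ be the point with coordinates
$$x_j(a)=\sum_{l=j}^{D}a_l\,(2m)^{j-l},\qquad w_{ij}(a)=x_i(a)\,x_j(a),$$
and with all remaining coordinates zero. Let $X$ be the set of these points. All the $e_{ij}$ vanish on $X$, and
$$a_j\le x_j(a)<a_j+\tfrac12. \tag{2.2}$$
The digits of $x_j(a)$ in base $2m$ are $a_j,\dots,a_D$. Hence $x_j(a)=x_j(b)$ if and only if $a_l=b_l$ for all $l\ge j$. Otherwise the two numbers differ by at least $(2m)^{1-D}$. In particular $|X|=m^D$.

Put $\theta=\frac18(2m)^{-D-1}$. For $1\le i\le D$, an integer $1\le c\le m-1$, and signs $\sigma=(\sigma_1,\dots,\sigma_{i-1})\in\{\pm1\}^{i-1}$, define the wall $O(i,c,\sigma)$ by the conditions
$$x_i=c-\tfrac14,\qquad \sigma_je_{ji}\ge\theta\ \ (j<i),\qquad e_{il}=0\ \ (l>i).$$
There are $(m-1)(2^D-1)$ walls. By the first property of the functions $e_{ij}$, each is convex and has the form stated in (1). By (2.2), the hyperplane $x_i=c-\frac14$ misses $X$.

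We check that the walls are disjoint.

- If $i<i'$, then $e_{ii'}=0$ on $O(i,c,\sigma)$, while $|e_{ii'}|\ge\theta$ on $O(i',c',\sigma')$.
- Two walls with the same $i$ and different $c$ lie in parallel hyperplanes.
- Two walls with the same $i$ and $c$ and different $\sigma$ impose opposite signs on some $e_{ji}$.

To prove (2), let $a\ne b$, and let $i$ be the largest index at which they differ, say $a_i<b_i$. Put $\Delta_j=x_j(b)-x_j(a)$. Then
$$\Delta_l=0\ \ (l>i),\qquad \tfrac12<\Delta_i<m,\qquad |\Delta_j|\ge(2m)^{1-D}\ \ (j<i).$$
Take $c=b_i$. By (2.2),
$$x_i(a)<c-\tfrac12\qquad\text{and}\qquad x_i(b)\ge c .$$
So the segment from $\mathbf p(a)$ to $\mathbf p(b)$ crosses the hyperplane $x_i=c-\frac14$ at a point $\mathbf y=(1-s)\mathbf p(a)+s\mathbf p(b)$, where $s$ and $1-s$ are both at least $1/(4m)$. By (2.1) we have $e_{il}(\mathbf y)=0$ for $l>i$. For $j<i$ we have
$$|e_{ji}(\mathbf y)|\ \ge\ \frac1{16m^2}\cdot(2m)^{1-D}\cdot\frac12\ =\ \theta .$$
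Thus $\mathbf y$ lies in $O(i,c,\sigma)$, where $\sigma_j$ is the sign of $\Delta_j$. $\quad\Box$

**Remark.** Each wall has flat slits, through which the walls of smaller index pass. The lower digits in $x_j(a)$ shear the grid slightly, so that no line of sight can pass through a slit in the wall that is meant to stop it.

List the walls as $O_1,\dots,O_N$, where $N<2^Dm$. For each pair of points of $X$ choose a point where the segment between them meets a wall, and call it a *crossing point*. By part (1) of the lemma, any finite subset of a wall lies in a simplex contained in that wall. Choose a simplex $S_\nu\subset O_\nu$ that contains all the crossing points on $O_\nu$. These simplices are compact, pairwise disjoint, and disjoint from $X$.

**Proof of Theorem 1.2:** Take $m=\lfloor n/2^D\rfloor$. Within the hyperplane of $O_\nu$, enlarge $S_\nu$ to a $(d-1)$-simplex that contains $S_\nu$ in its relative interior. This can be done in an arbitrarily small neighborhood of $S_\nu$, by adding nearby vertices and then dilating slightly. So the enlarged simplices can be kept disjoint.

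Every segment joining two points of $X$ now crosses one of these simplices transversally, at a point of its relative interior. This property survives a small perturbation of $X$. Given a binary space partition, we may therefore assume that $X$ misses all the cutting hyperplanes. The final cells are convex and miss the simplices, so each contains at most one point of $X$. $\quad\Box$

To obtain a sphere we cut the obstacles out of a large simplex as notches. We use the following triangulation. Let $\tau$ be a $(d-1)$-simplex, and let $T$ be its image under a homothety with ratio between $0$ and $1$, centered at an interior point. The region between $\partial\tau$ and $\partial T$ consists of $d$ frusta, each projectively equivalent to a prism over a $(d-2)$-simplex. Order the vertices of $\tau$ and give each prism its standard triangulation. This divides the region into $d(d-1)$ simplices, without subdividing $\partial\tau$ or $\partial T$. We call it the *shell triangulation*.

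**Proof of Theorem 1.1:** Since $d>D$, every wall contains a line. Choose one such line in each wall, and a linear function $h$ that is nonconstant on all of them. Choose a number $H$ larger than all values of $h$ on $X$ and on the simplices $S_\nu$. Then each wall $O_\nu$ contains a point $\mathbf q_\nu$ with $h(\mathbf q_\nu)=H$.

The sets
$$C_\nu=\operatorname{conv}(S_\nu\cup\{\mathbf q_\nu\})\subset O_\nu$$
are compact, pairwise disjoint, and disjoint from $X$. Choose a large $d$-simplex $Q$ with a facet $F$ in the hyperplane $h=H$, such that $X$ and all the $S_\nu$ lie in the interior of $Q$, and all the $\mathbf q_\nu$ lie in the relative interior of $F$. Choose $\delta>0$ so small that the closed $\delta$-neighborhoods of the $C_\nu$ are pairwise disjoint and miss $X$.

We first triangulate $F$ in $N$ steps, starting from the single simplex $F$. At step $\nu$, choose a point of $F$ within $\delta/2$ of $\mathbf q_\nu$ that is interior to a $(d-1)$-simplex $\tau$ of the current triangulation. Let $T_\nu$ be a homothetic copy of $\tau$ about this point, small enough to lie within $\delta$ of $\mathbf q_\nu$. Replace $\tau$ by $T_\nu$ and the shell triangulation around it. The simplex $\tau$ is never an earlier $T_\mu$, by the choice of $\delta$. At the end we have a triangulation of $\partial Q$ with $d+1+d(d-1)N$ facets, among which are $T_1,\dots,T_N$.

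Next choose a $d$-simplex $S'_\nu$ in the interior of $Q$, within $\delta$ of $S_\nu$, that contains $S_\nu$ in its interior. Define the notch
$$P_\nu=\operatorname{conv}(S'_\nu\cup T_\nu).$$
It lies within $\delta$ of $C_\nu$, so the notches are pairwise disjoint and miss $X$. Each notch is a convex polytope with at most $2d+1$ vertices, and it meets $\partial Q$ exactly in its facet $T_\nu$. Triangulate $\partial P_\nu$ without new vertices. The number of facets used is bounded in terms of $d$, and $T_\nu$ is one of them.

Let $W$ be the closure of $Q\setminus\bigcup_\nu P_\nu$. Removing a ball that meets the boundary in a face is an elementary shelling [RS, Chapter 3], so $W$ is a PL ball. Its boundary is
$$M=\Big(\partial Q\cup\bigcup_\nu\partial P_\nu\Big)\setminus\bigcup_\nu\operatorname{int}T_\nu .$$
The triangulations we have chosen agree on each $\partial T_\nu$. They make $M$ a triangulated sphere with at most $K_dm$ facets, where $K_d$ depends only on $d$.

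The set $X$ lies in $W$. Every crossing point is interior to a notch, so no segment joining two points of $X$ lies in $W$. A convex subset of $W$ therefore contains at most one point of $X$, and $W$ is not a union of fewer than $m^D$ convex sets.

Finally, a compact $d$-manifold in $\mathbb R^d$ with boundary $M$ must be the closure of the bounded component of $\mathbb R^d\setminus M$, which is $W$. Hence $t(M)\ge m^D$. Taking $m=\lfloor n/K_d\rfloor$ completes the proof. $\quad\Box$

**Remark.** The maximality of $D$ gives $(D+1)(D+2)>2d$, and so $\alpha(d)\ge D>\sqrt{2d}-\frac32$.

For the bound $\alpha(d)\le d$, take the hyperplane spanned by each facet of $M$. Through each $(d-2)$-simplex of $M$ take one further hyperplane, containing neither adjacent facet. The arrangement of these $O(n)$ hyperplanes has $O(n^d)$ flags. The barycentric subdivision of its cells inside $M$ is a spanning manifold.

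## 3. Axis-Parallel Boxes

The upper bound rests on the fact that two disjoint boxes are separated in a single coordinate. This forces some coordinate to matter for a fraction $1/\sqrt d$ of the boxes.

Let $Q=I_1\times\dots\times I_d$ be a product of open intervals, possibly unbounded, and let $B=J_1\times\dots\times J_d$ be a box that meets $Q$. Call the coordinate $i$ *active* for $B$ if $J_i$ has an endpoint in $I_i$. If $i$ is not active, then $I_i\subset J_i$.

Let $e(B)\le2d$ be the total number of endpoints of the intervals $J_i$ that lie in the corresponding intervals $I_i$, where a one-point interval has two equal endpoints. Give $B$ the *weight* $4^{e(B)}$. For a fixed family of pairwise disjoint boxes, let $\Phi(Q)$ be the total weight of those that meet $Q$. Call $Q$ *finished* if it misses all the boxes or lies in one of them.

**Lemma 3.1.** *If $Q$ is not finished, it can be cut by a hyperplane perpendicular to a coordinate axis so that each of the two open parts $Q'$ satisfies*
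$$\Phi(Q')\le\Big(1-\frac3{8\sqrt d}\Big)\Phi(Q).$$

**Proof:** Consider the boxes that meet $Q$. None contains $Q$, so each has an active coordinate. Two different boxes are disjoint, so their intervals are disjoint in some coordinate $i$. Both intervals meet $I_i$, so neither contains $I_i$, and $i$ is active for both. Thus any two of the boxes, equal or not, have a common active coordinate.

Choose a box at random with probability proportional to its weight, and let $p_i$ be the probability that $i$ is active for it. Two independent choices have on average $\sum_ip_i^2$ active coordinates in common. Hence $\sum_ip_i^2\ge1$, and $p_i\ge1/\sqrt d$ for some $i$.

For each box in which this coordinate $i$ is active, mark one endpoint that lies in $I_i$. Cut $Q$ at a weighted median of the marked endpoints. Let $Q'$ be either open part. The boxes whose marked endpoint is outside the $i$-th interval of $Q'$ have total weight at least $p_i\Phi(Q)/2$. Each of them either misses $Q'$ or has its weight divided by at least $4$. No weight increases, so
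$$\Phi(Q')\le\Phi(Q)-\tfrac38\,p_i\,\Phi(Q).\qquad\Box$$

**Proof of Theorem 1.3(1):** Start from $Q=\mathbb R^d$, for which $\Phi(Q)=16^dn$, and apply Lemma 3.1 to every unfinished cell. An unfinished cell $Q$ at depth $h$ satisfies
$$4\le\Phi(Q)\le16^dn\,e^{-3h/(8\sqrt d)}.$$
Since $\frac83\sqrt d\,\ln4>1$, this gives $h+1\le\frac83\sqrt d\,\ln(16^dn)$. All final cells have depth at most this bound. Their number is therefore at most $(16^dn)^{\frac83(\ln2)\sqrt d}$, and $\frac83\ln2<2$. $\quad\Box$

For the lower bound we encode the construction of [GPW] by boxes. Consider an $r\times r$ array of *positions*. A *list* is a set of $r-1$ positions lying in different columns. A *symbol* is $0$, $1$, or a list.

A *pattern* is determined by a position $u$ and a list $\Lambda$ that has one position in each column other than that of $u$. It assigns symbols to $2r-1$ positions:

- the symbol $\Lambda$ to $u$;
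- the symbol $1$ to the other positions in the column of $u$;
- the symbol $0$ to the positions in $\Lambda$.

Two different patterns assign different symbols to some common position. Indeed, if their columns differ, the first assigns $0$ to a position in the column of the second, and the second does not. If their columns agree, they disagree at the position that holds the list of the first.

**Proof of Theorem 1.3(2):** Associate a coordinate $x_u$ to each of the $r^2$ positions $u$. If $d>r^2$, let all boxes have the interval $[0,1]$ in the remaining coordinates. In the argument below those coordinates are held at fixed values in $(0,1)$ that avoid all cuts.

Divide $[0,m]$ into $m$ open unit intervals, called *periods*. In each period choose disjoint closed intervals of positive length, called *slots*, one for each symbol. For each pattern, and each choice of a period for each of its $2r-1$ positions, form a box as follows. At a position of the pattern, take the slot of the assigned symbol in the chosen period. At any other position, take $[0,m]$.

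These boxes are pairwise disjoint. Boxes from different patterns use slots of different symbols in some coordinate, and different boxes from the same pattern use different periods in some coordinate. The number of boxes is $K'_rm^{2r-1}$, where $K'_r$ is the number of patterns.

Fix an orthogonal binary space partition for these boxes. To each choice $j=(j_u)$ of one period for every position we associate a final cell, by descending the tree of cuts. During the descent each position $u$ is *open* or *settled*, and it carries a set $Z_u$. All positions start open. For an open position, $Z_u$ is the whole period $j_u$. For a settled position, $Z_u$ is one point of a slot in that period, chosen to avoid all cuts. We maintain the condition that the current cell contains $\prod_uZ_u$.

Suppose the current cell is cut by $x_u=\tau$. If $u$ is open and $\tau$ lies in the period $j_u$, we settle $u$. We use the slot of $0$ if $u$ is the last open position in its column, and the slot of $1$ otherwise. In all cases $\prod_uZ_u$ now lies on one side of the cut, and we pass to that side.

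We claim that all positions are settled when a final cell $Q$ is reached. Suppose that some position $u$ is still open. Put every open coordinate in the slot of $1$. This gives a point of $Q$ that lies in no box, because none of its coordinates lies in the slot of a list.

On the other hand, every settled position in the column of $u$ has the symbol $1$. Every other column has a position that is open or has the symbol $0$. Let $\Lambda$ consist of one such position from each of those columns. We can choose values for the open coordinates so as to realize the pattern determined by $u$ and $\Lambda$. This gives a point of $Q$ that lies in a box. So $Q$ is not finished, a contradiction, and the claim follows.

When $u$ was settled, a cut was made inside the period $j_u$. The $u$-th interval of $Q$ lies on one side of that cut and contains the point $Z_u$, so it has an endpoint in the period $j_u$. Thus $Q$ determines each $j_u$ up to two possibilities. The partition therefore has at least $(m/2)^{r^2}$ final cells. Taking $m=\lfloor(n/K'_r)^{1/(2r-1)}\rfloor$ gives the result. $\quad\Box$

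**Remark.** This lower bound applies only to orthogonal cuts. The bounds in §2 apply to arbitrary convex sets, even overlapping ones.

## 4. Codimension Two

A spanning manifold may have any topology, but the link of each of its boundary simplices must be a ball. In codimension two this local condition contains the problem of spanning an unknotted polygon by a disk.

We use the theorem of Hass, Snoeyink and Thurston [HSnT, Theorem 1]. For each $m\ge0$ it gives an unknotted polygon $K_m$ in $\mathbb R^3$ with at most $10m+9$ edges, such that every embedded triangulated PL disk bounded by $K_m$ has at least $2^{m-1}$ triangles.

**Proof of Theorem 1.4:** Write $\mathbb R^{k+2}=\mathbb R^3\times\mathbb R^{k-1}$, and place $K=K_m$ in the first factor. Let $\sigma$ be a $(k-1)$-simplex in the second factor, with the origin in its interior. Let $M$ be the join
$$M=K*\partial\sigma=\{((1-s)\mathbf p,\ s\mathbf y):\ \mathbf p\in K,\ \mathbf y\in\partial\sigma,\ 0\le s\le1\}.$$
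The second component of a point determines $s$, so the join is embedded. It is a $k$-sphere with at most $n=k(10m+9)$ simplices of dimension $k$. If $E$ is a spanning disk for $K$, then $M$ bounds the embedded ball $E*\partial\sigma$.

Now let $W$ be any spanning manifold for $M$, with $t$ simplices of dimension $k+1$. Choose a facet $\tau$ of $\sigma$, and a $(k-2)$-simplex $\tau'$ of $W$ contained in $\tau$. Since $\tau'$ lies in $\partial W$, its link $L$ in $W$ is a triangulated $2$-disk. This disk has at most $t$ triangles.

Let $\pi:\mathbb R^{k+2}\to\mathbb R^4$ be the projection along the affine span of $\tau$. It sends $\tau$ to a point $\mathbf v$, and it identifies $\mathbb R^3$ with a hyperplane that does not contain $\mathbf v$. Near an interior point of $\tau'$, the manifold $W$ is the product of $\tau'$ with the cone from $\mathbf v$ over $\pi(L)$. Likewise $M$ is the product of $\tau'$ with the cone from $\mathbf v$ over $K$. Since $W$ is embedded, $L$ embeds in the sphere of rays from $\mathbf v$, and its boundary goes to the set of rays through $K$.

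It remains to move this disk into $\mathbb R^3$. Choose a tetrahedron $F\subset\mathbb R^3$ with $K$ in its interior, and a $4$-simplex $Q$ that has $F$ as a facet and $\mathbf v$ as an interior point. Radial projection from $\mathbf v$ carries $\pi(L)$ to a disk $\Sigma\subset\partial Q$ bounded by $K$. In a second facet $F'$ of $Q$, choose a small homothetic copy $T$ of $F'$ that misses $\Sigma$. Give $F'\setminus\operatorname{int}T$ the shell triangulation of §2, which has $12$ tetrahedra.

The ball $\partial Q\setminus\operatorname{int}T$ now consists of $16$ tetrahedra, and it has a simplexwise linear embedding in $\mathbb R^3$. To see this, realize the four facets other than $F'$ as a tetrahedron subdivided at an interior point, and place the other $12$ tetrahedra as a shell around it. After composing with an affine map, we may assume that the embedding is the identity on $F$.

The image of $\Sigma$ is an embedded disk in $\mathbb R^3$ bounded by $K$. The cone over a triangle of $\pi(L)$ meets each of the $16$ tetrahedra in a convex set of dimension at most two with at most $7$ sides. These sets and their faces form a cell decomposition of $\Sigma$. Adding diagonals gives a triangulation with at most $16\cdot5\cdot t=80t$ triangles. Hence $80t\ge2^{m-1}$, and since $m>n/(10k)-1$,
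$$t\ge2^{m-8}\ge2^{\,n/(10k)-9}.\qquad\Box$$

**Remark.** In these examples the vertices of $\sigma$ have large degree in $M$. The argument gives no lower bound for triangulations of bounded degree.
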